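\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

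\begin{document}

\title{Low eigenvalues of a thin elliptic shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator of three-dimensional linear elasticity in a shell of
thickness $2\ep$, closed or clamped along its edge, whose middle surface has
positive Gaussian curvature. No symmetry is assumed. Let $\kappa$ be the minimum
of the smaller principal curvature, and let $E$ be Young's modulus. Under generic
conditions on this minimum we find the asymptotics, as $\ep\to0$, of every
eigenvalue $\lambda_\ep^{(n)}$ with a fixed index. A finite number $N$ of them
approach the eigenvalues of the membrane operator. If the minimum is attained
inside the surface, then the others satisfy
\[
\lambda_\ep^{(N+n)}=E\kappa^2+a\,\ep^{2/5}+\mu^{(n)}\ep^{3/5}+o(\ep^{3/5}),
\]
where $a>0$ is explicit and $\mu^{(n)}$ are the eigenvalues of an orthogonal sum
of harmonic oscillators. If it is attained on the edge, then
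$\lambda_\ep^{(N+n)}=E\kappa^2+a\,\ep^{2/7}+o(\ep^{2/7})$, with $a$ expressed
through the first zero of the Airy function.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $S\subset\R^3$ be a smooth compact connected surface of positive Gaussian
curvature, whose boundary is smooth or empty. Choose the unit normal $\bn$ so
that the shape operator $b=-d\bn$ is positive, and let $0<\kappa_1\le\kappa_2$ be
the principal curvatures. For small $\ep>0$ consider the \emph{elliptic shell}
\[
\Omega_\ep=\{x+t\bn(x):\ x\in S,\ |t|<\ep\},
\]
filled with an isotropic material of unit density, with Young's modulus $E>0$ and
Poisson's ratio $\nu\in(-1,1/2)$. The energy and the norm of a displacement $U$
are given by
\[
Q[U]=\frac1{2\ep}\int_{\Omega_\ep}\frac{E}{1+\nu}
\Bigl(|\CE|^2+\frac{\nu}{1-2\nu}|\tr\CE|^2\Bigr),\qquad
\|U\|^2=\frac1{2\ep}\int_{\Omega_\ep}|U|^2,
\]
where $\CE=\sym\nabla U$. The form $Q$ is defined on the fields
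$U\in H^1(\Omega_\ep;\mathbb C^3)$ that vanish for $x\in\partial S$. By Korn's
inequality it generates an operator with discrete spectrum
$\lambda_\ep^{(1)}\le\lambda_\ep^{(2)}\le\dots$. These numbers are the squared
natural frequencies of the shell. Our aim is to describe each of them as
$\ep\to0$.

The formal limit of this problem is the \emph{membrane operator}, generated in
$L^2$ by the closed form
\[
\fm[v]=\int_S A\bigl(\gamma(u)-wb\bigr),\qquad
v=(u,w)\in\CV=H^1_0(S;TS)\times L^2(S).
\]
Here $u$ and $w$ are the tangential and the normal displacements,
$\gamma(u)=\sym\nabla u$, and
\[
A(\gamma)=\frac{E}{1+\nu}\bigl(|\gamma|^2+\nu'|\tr\gamma|^2\bigr),\qquad
\nu'=\frac{\nu}{1-\nu}.
\]
For the static problem this limit was justified by P.~G.~Ciarlet and V.~Lods in
\cite{CL}. The spectral problem is more delicate, since the membrane operator has
essential spectrum, see \cite{GLT}, \cite{SS}. It begins at the point
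\[
\Lambda=E\kappa^2,\qquad \kappa=\min_S\kappa_1 .
\]
The eigenfunctions of the shell whose eigenvalues approach $\Lambda$ oscillate
faster and faster as $\ep\to0$.

The existing results are of several kinds. For two-dimensional shell models, the
counting function of the eigenvalues was studied by A.~G.~Aslanyan and
V.~N.~Tulovskii in \cite{AT} and by D.~G.~Vassiliev in \cite{Va}. Such formulas
do not resolve individual eigenvalues. The order of magnitude of the first
eigenvalue was investigated by L.~Beir\~ao da Veiga and C.~Lovadina in \cite{BL}.
The idea that low modes concentrate near the ``weakest'' lines or points of a
shell is familiar in mechanics, and formal expansions of localized modes within
the Kirchhoff--Love theory were developed by P.~E.~Tovstik, see \cite{To}.

Closest to the present paper is the work \cite{CDFY1}, \cite{CDFY2} of
M.~Chaussade-Beaudouin, M.~Dauge, E.~Faou and Z.~Yosibash on clamped shells of
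revolution. Having separated the angular variable, they constructed quasimodes
with energies $\Lambda+a\ep^{2/5}$ (``Gaussian barrels'') and
$\Lambda+a\ep^{2/7}$ (``Airy barrels''), and gave numerical evidence that these
describe the first eigenvalue. Quasimodes give no lower bounds, however, and for
a general surface no variable separates. We obtain two-sided asymptotics for the
three-dimensional problem without any symmetry.

Let $Z=\{p\in S:\kappa_1(p)=\kappa\}$. Near a point where $\kappa_1<\kappa_2$,
denote by $\be$ a smooth unit vector field such that $b\be=\kappa_1\be$. We
always assume one of the following two conditions.

\begin{cond}\label{int:cond}
The set $Z$ does not meet $\partial S$. At each $p\in Z$ we have
$\kappa_2(p)>\kappa$, and the Hessian $H_p$ of $\kappa_1$ is positive definite.
\end{cond}

\begin{cond}\label{bd:cond}
The set $Z$ is contained in $\partial S$. At each $p\in Z$ we have
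$\kappa_2(p)>\kappa$ and $\partial_\be\kappa_1(p)\ne0$.
\end{cond}

The first theorem accounts for the eigenvalues that come from the membrane
operator.

\begin{thm}\label{finite:thm}
Suppose that Condition \ref{int:cond} or Condition \ref{bd:cond} holds. Then the
spectral projection of the membrane operator for the closed interval
$[0,\Lambda]$ has a finite rank $N\ge0$, and its range consists of fields smooth
up to $\partial S$. If $\lambda_0^{(1)}\le\dots\le\lambda_0^{(N)}$ are the
corresponding eigenvalues, then
\[
\lambda_\ep^{(n)}=\lambda_0^{(n)}+O(\ep^{1/2}),\qquad 1\le n\le N.
\]
\end{thm}

To describe all the other eigenvalues, set
\[
B=\frac{E}{3(1-\nu^2)},\qquad
\beta_p=\bigl(2E\kappa(\kappa_2(p)-\kappa)\bigr)^{1/2},\quad p\in Z.
\]
Under Condition \ref{int:cond} the set $Z$ is finite, and we define
\begin{equation}\label{constI:eq}
\alpha_p=\bigl(E\kappa H_p(\be,\be)\bigr)^{1/2},\quad
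\sigma_p=\alpha_p\beta_p,\quad \sigma=\min_Z\sigma_p,\quad
k=\Bigl(\frac{\sigma}{4B}\Bigr)^{1/5},\quad a=5Bk^4 .
\end{equation}
The model operator is the following sum of harmonic oscillators acting in
$L^2(\R)$:
\[
T=\bigoplus_{p\in Z:\ \sigma_p=\sigma}(T_p\oplus T_p),\qquad
T_p=-10Bk^2\frac{d^2}{dx^2}+c_px^2,\qquad
c_p=E\kappa\,\frac{\det H_p}{H_p(\be,\be)} .
\]
Let $\mu^{(1)}\le\mu^{(2)}\le\dots$ be its eigenvalues. They are the numbers
$(2l-1)k\sqrt{10Bc_p}$, $l\ge1$, each taken twice for every $p$ in the sum.

\begin{thm}\label{int:thm}
Suppose that Condition \ref{int:cond} holds. Then for every $n\ge1$,
\begin{equation}\label{int:eq}
\lambda_\ep^{(N+n)}=\Lambda+a\,\ep^{2/5}+\mu^{(n)}\ep^{3/5}+o(\ep^{3/5}),
\qquad\ep\to0.
\end{equation}
\end{thm}

Let $-z_0=-2.338\dots$ be the largest zero of the Airy function. Under Condition
\ref{bd:cond} we replace \eqref{constI:eq} by
\begin{equation}\label{constB:eq}
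\begin{gathered}
\alpha_p=2E\kappa|\partial_\be\kappa_1(p)|,\qquad
\sigma_p=z_0(\alpha_p\beta_p)^{2/3},\qquad \sigma=\min_Z\sigma_p,\\
k=\Bigl(\frac{\sigma}{6B}\Bigr)^{3/14},\qquad a=7Bk^4 .
\end{gathered}
\end{equation}

\begin{thm}\label{bd:thm}
Suppose that Condition \ref{bd:cond} holds. Then for every $n\ge1$,
\begin{equation}\label{bd:eq}
\lambda_\ep^{(N+n)}=\Lambda+a\,\ep^{2/7}+o(\ep^{2/7}),\qquad\ep\to0.
\end{equation}
\end{thm}

Several comments are in order.

A generic elliptic surface satisfies one of the two conditions. Indeed, $\kappa$
is the minimum of the normal curvature $b(X,X)$, viewed as a function on the
bundle of tangent directions. Normal deformations of $S$ produce arbitrary
variations of the $1$-jet of this function at a given point. By the
transversality theorem, generically the minimum is unique, and either it is
interior and non-degenerate, or it lies over $\partial S$, is not a critical
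point, and has $X$ transversal to $\partial S$. Some restriction is necessary:
for the sphere the membrane eigenvalues accumulate at $\Lambda$ from below.

As an example take the ellipsoid with semi-axes $l_1>l_2>l_3$. The set $Z$
consists of the two ends of the shortest axis, where
\[
\kappa=\frac{l_3}{l_1^2},\qquad \kappa_2=\frac{l_3}{l_2^2},\qquad
H_p=\kappa\operatorname{diag}\Bigl(3\,\frac{l_1^2-l_3^2}{l_1^4},\
\frac{l_2^2-l_3^2}{l_2^4}\Bigr).
\]
Thus \eqref{int:eq} holds, and the eigenvalues with indices above $N$ form
asymptotically equidistant groups of four.

The exponents $2/5$ and $2/7$ are those found in \cite{CDFY1} for shells of
revolution. The term $\ep^{3/5}$ is due to localization in the second direction
along $S$. In the setting of Theorem \ref{bd:thm} we do not determine the
splitting of the eigenvalues.

In Section \ref{red:sect} we compare $Q$ with a form on the surface. Section
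\ref{mem:sect} deals with the membrane form near $\Lambda$. It relies on the
inequality of A.~Melin \cite{Me}, on the elliptic regularization of J.~J.~Kohn
and L.~Nirenberg \cite{KN}, and, at the edge, on a compactness argument of
H.~Widom \cite{Wi} and A.~V.~Sobolev \cite{So}. Upper and lower bounds are
obtained in Sections \ref{up:sect} and \ref{low:sect}. Oscillators acting on
different scales, as in \eqref{int:eq}, also occur in the theory of magnetic
wells, see \cite{HKRV}.

\section{Preliminary estimates. Passage to the middle surface}\label{red:sect}

Put $s=1/2$ under Condition \ref{int:cond} and $s=1/3$ under Condition
\ref{bd:cond}, and define $h$ by
\[
\ep^2=h^{4+2s}.
\]
Thus $h=\ep^{2/5}$ or $h=\ep^{3/7}$, and in both cases $\ep\le h^2$. The constant
$a$ is the minimum over $p\in Z$ and $\xi\ne0$ of
\[
F_p(\xi)=\sigma_p|\xi|^{-2s}+B\xi^4 .
\]
It is attained exactly when $\sigma_p=\sigma$ and $\xi=\pm k$. Under Condition
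\ref{int:cond}, at these points $F_p''=20Bk^2$. Positive constants $C,c$ never
depend on $\ep$.

Embed $S$ in a closed Riemannian surface $\Sigma$ and extend $b$ to a smooth
positive symmetric tensor on $\Sigma$. Under Condition \ref{int:cond} we do this
so that $\kappa_1>\kappa$ outside $S$, by patching with a large multiple of the
identity. Displacements are extended to $\Sigma$ by zero. We write $\|\cdot\|_r$
for the norm of $H^r(\Sigma)$, with $\|w\|_r=\|(1-\Delta)^{r/2}w\|$ for scalar
functions, and $\|\cdot\|=\|\cdot\|_0$. For $u\in H^1_0(S;TS)$, integration by
parts gives
\begin{equation}\label{boch:eq}
\|\gamma(u)\|^2=\|\dv u\|^2+\|\nabla u-\gamma(u)\|^2-\int_S\kappa_1\kappa_2|u|^2 .
\end{equation}
In particular, $\|u\|_1\le C(\|\gamma(u)\|+\|u\|)$.

Write $U(x+t\bn)=U_T(x,t)+U_N(x,t)\bn$, where $U_T$ is tangent to $S$. The
tangential, shear and normal parts of $\CE$ are
\begin{equation}\label{strain:eq}
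\begin{gathered}
\CE_T=\sym\bigl((\nabla U_T-U_Nb)(I-tb)^{-1}\bigr),\qquad \CE_N=\partial_tU_N,\\
2(I-tb)\CE_S=\nabla U_N+bU_T+(I-tb)\partial_tU_T ,
\end{gathered}
\end{equation}
where $\nabla$ now acts along $S$. The integrand in $Q$ equals
\begin{equation}\label{dens:eq}
A(\CE_T)+\frac{2E}{1+\nu}|\CE_S|^2
+\frac{E(1-\nu)}{(1+\nu)(1-2\nu)}|\CE_N+\nu'\tr\CE_T|^2,
\end{equation}
and the Jacobian is $\det(I-tb)=1+O(\ep)$. Denote $\|U\|_Q^2=Q[U]+\|U\|^2$.

Let $\varphi$ be a smooth non-decreasing function on $[0,\infty)$, constant near
infinity, such that $0\le\varphi(r)\le r^2$. Put $\Phi=\varphi(-h^2\Delta)$. The
next lemma uses moments across the thickness, as is customary for thin structures
(cf. \cite{Gr}).

\begin{lem}\label{red:lem}
There is a linear map $U\mapsto v=(u,w)\in\CV$ such that
$\|u\|_1+\|w\|\le C\|U\|_Q$,
$\bigl|\|U\|^2-\|v\|^2\bigr|\le C\ep\|U\|_Q^2$, and
\begin{equation}\label{red:eq}
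Q[U]\ge\fm[v]+Bh^{2s}(\Phi w,w)-C_\varphi h^{1+2s}\|U\|_Q^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\|U\|_Q=1$, and let $\av{\cdot}$ be the mean over $t\in(-\ep,\ep)$. Since
\[
\CE_T=\gamma(U_T)-U_Nb+O(\ep)(|\nabla U_T|+|U_N|),
\]
the identity \eqref{boch:eq}, used for each $t$, gives $\av{\|U_T\|_1^2}\le C$.
Denote $\tilde U=(I-tb)U_T$, and define
\[
u=\av{\tilde U},\quad w=\av{U_N},\quad
u_1=3\ep^{-2}\av{t\tilde U},\quad w_1=3\ep^{-2}\av{tU_N}.
\]
By \eqref{strain:eq},
\begin{equation}\label{dt:eq}
\partial_t\tilde U=-\nabla U_N+f,\qquad
\av{\|f\|^2}+\av{\|\partial_tU_N\|^2}\le C.
\end{equation}
The Poincar\'e inequality in $t$ gives
$\av{\|U_N-w\|^2}+\av{\|\tilde U-u\|_{-1}^2}\le C\ep^2$. Interpolating between
$H^{-1}$ and $H^1$ we get $\av{\|\tilde U-u\|^2}\le C\ep$. This proves the
assertions about the norms. By Bessel's inequality in $t$, we also have
\[
\|w_1\|+\ep\|u_1\|_1\le C,\qquad \ep^2\|u_1\|^2\le C\ep,
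\]
and, in view of \eqref{dens:eq} and \eqref{boch:eq},
\begin{equation}\label{bessel:eq}
Q[U]\ge\fm[v]+\frac{\ep^2}3\fm[(u_1,w_1)]-C\ep
\ge\fm[v]+B\ep^2\|\dv u_1\|^2-C\ep .
\end{equation}

Let $\rho=\frac32(1-t^2\ep^{-2})$, so that $\av\rho=1$ and
$u_1=\av{\rho\,\partial_t\tilde U}$. It follows from \eqref{dt:eq} that, in the
sense of distributions on $\Sigma$,
\[
\dv u_1=-\Delta w+g,\qquad g=\Delta\av{\rho(w-U_N)}+\dv\av{\rho f}.
\]
Let $\Psi$ be the function $\varphi(r)^{1/2}r^{-1}$ of the operator
$r=-h^2\Delta$, taken to be zero at $r=0$. This function does not exceed
$\min(1,Cr^{-1})$, so $\|\Psi g\|\le C(\ep h^{-2}+h^{-1})\le Ch^{-1}$. Moreover,
$\|\Psi\Delta w\|^2=h^{-4}(\Phi w,w)\le Ch^{-4}$. Hence
\[
\|\dv u_1\|^2\ge\|\Psi\dv u_1\|^2\ge h^{-4}(\Phi w,w)-Ch^{-3}.
\]
Substituting this in \eqref{bessel:eq} we obtain \eqref{red:eq}.
\end{proof}

In the opposite direction, with a smooth pair $v=(u,w)$ vanishing near
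$\partial S$ we associate the displacement $U=\CJ v$ given by
\[
U_T=u-t(\nabla w+bu),\qquad U_N=w+tg_1+\tfrac12t^2g_2,
\]
where $g_1=-\nu'\tr(\gamma(u)-wb)$ and $g_2=\nu'\Delta w$. By \eqref{strain:eq},
\begin{equation}\label{Jstrain:eq}
2(I-tb)\CE_S=t\nabla g_1+\tfrac12t^2\nabla g_2,\qquad \CE_N=g_1+tg_2 .
\end{equation}
Let $\chi_\ep$ be a cut-off that vanishes near $\partial S$, equals $1$ at
distances greater than $\ep^{1/2}$ from $\partial S$, and satisfies
$|\nabla^j\chi_\ep|\le C_j\ep^{-j/2}$. If $S$ is closed, then $\chi_\ep=1$.

\begin{lem}\label{lift:lem}
\begin{enumerate}
\item If $\|w\|_r+h^{-1}\|u\|_r\le Ch^{-r}$ for $0\le r\le3$, then
\[
Q[\CJ v]=\fm[v]+B\ep^2\|\Delta w\|^2+O(\ep),\qquad \|\CJ v\|^2=\|v\|^2+O(\ep).
\]
\item If $v\in\CV$ is independent of $\ep$ and smooth up to $\partial S$, then
\[
Q[\CJ\chi_\ep v]=\fm[v]+O(\ep^{1/2}),\qquad
\|\CJ\chi_\ep v\|^2=\|v\|^2+O(\ep^{1/2}).
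\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\ep\le h^2$, we have $\CE_T=\gamma(u)-wb-t\nabla^2w+O(\ep)$ in $L^2(S)$,
and the displayed terms are bounded. By \eqref{Jstrain:eq},
$\CE_N+\nu'\tr\CE_T=O(\ep)$ and $\CE_S=O(\ep h^{-1})$. Thus
\[
Q[\CJ v]=\fm[v]+\frac{\ep^2}3\int_SA(\nabla^2w)+O(\ep),
\]
and it remains to apply \eqref{boch:eq} to $\nabla w$. The formula for the norm
follows directly from the definition of $\CJ$.

(2) Outside the boundary strip of width $\ep^{1/2}$, the expression
\eqref{dens:eq} equals $A(\gamma(u)-wb)+O(\ep)$, and $U=u+w\bn+O(\ep)$. In the
strip $u=O(\ep^{1/2})$, so for the pair $\chi_\ep v$ we have
$\nabla^jg_1=O(\ep^{-j/2})$ and $\nabla^jg_2=O(\ep^{-1-j/2})$. Consequently $U$
and $\CE$ are uniformly bounded there, and the strip contributes $O(\ep^{1/2})$.
\end{proof}

\section{The membrane form near the threshold. Proof of Theorem
\ref{finite:thm}}\label{mem:sect}

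We study the form $\fa[v]=\fm[v]-\Lambda\|v\|^2$ by eliminating first $u$ and
then $w$.

Define operators $\CL$, $G$ and $M$ on $\Sigma$ by
\begin{gather*}
(\CL u,u')=\int_\Sigma A\bigl(\gamma(u),\gamma(u')\bigr)+(u,u'),\qquad
(\CL Gw,u')=\int_\Sigma A\bigl(wb,\gamma(u')\bigr),\\
M=A(b)-G^*\CL G .
\end{gather*}
The operator $\CL$ is elliptic and positive, so $G$ and $M$ are classical
pseudo-differential operators of orders $-1$ and $0$. Completing the square, we
find that
\begin{equation}\label{square:eq}
\fa[v]=(\CL z,z)+\bigl((M-\Lambda)w,w\bigr)-(1+\Lambda)\|u\|^2,\qquad z=u-Gw .
\end{equation}
In any orthonormal frame,
\begin{equation}\label{A:eq}
A(\gamma)=E|\gamma_{11}|^2+\frac E{1-\nu^2}|\gamma_{22}+\nu\gamma_{11}|^2
+\frac{2E}{1+\nu}|\gamma_{12}|^2 .
\end{equation}
Taking the second vector of the frame along $\xi$, we compute the principal
symbol of $M$:
\begin{equation}\label{m:eq}
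m(x,\xi)=\min_{\zeta\in\mathbb C^2}A\bigl(\sym(\zeta\otimes\xi)-b\bigr)
=E\Bigl(\kappa_1+(\kappa_2-\kappa_1)\frac{\xi(\be)^2}{|\xi|^2}\Bigr)^2 .
\end{equation}
At umbilics the choice of $\be$ is immaterial. Thus $m\ge\Lambda$ over $S$, with
equality exactly when $x\in Z$ and $\xi(\be)=0$.

In local coordinates we always multiply functions by the square root of the
Riemannian density, so that the $L^2$-norm becomes Euclidean. Then the Weyl
symbol of $M$ equals $m$ \emph{modulo terms of order $-2$}. To see this, note
that $M$ is composed of differential operators and the inverse of an elliptic
differential operator, so the term of degree $-1$ is odd in $\xi$. On the other
hand, $M$ has a real symmetric kernel, so its Weyl symbol is even in $\xi$.

Near $p\in Z$ we use coordinates $y=(y_1,y_2)$ centred at $p$, in which
$\partial_{y_1}=\be$ and $|dy_2|=1$ at $p$. Under Condition \ref{int:cond} the
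line $y_1=0$ is chosen to be the curve $\partial_\be\kappa_1=0$, which is
transversal to $\be$ since $H_p(\be,\be)>0$. Then $H_p$ is diagonal in these
coordinates, with entries $H_p(\be,\be)$ and $\det H_p/H_p(\be,\be)$. By Taylor's
formula,
\begin{equation}\label{potI:eq}
E\kappa_1^2-\Lambda=\alpha(y)^2y_1^2+V(y_2)^2,\qquad
\alpha(0)=\alpha_p,\quad V(0)=0,\quad V'(0)^2=c_p,
\end{equation}
with smooth real $\alpha$ and $V$. Under Condition \ref{bd:cond} the derivative
of $\kappa_1$ along $\partial S$ vanishes at $p$, so $\be$ is transversal to
$\partial S$. We then arrange that $S=\{y_1\ge0\}$, and get
\begin{equation}\label{potB:eq}
E\kappa_1^2-\Lambda=\alpha_py_1+O(|y|^2).
\end{equation}
In both cases, if $\eta$ is dual to $y$, then by \eqref{m:eq},
\begin{equation}\label{kin:eq}
m-E\kappa_1^2=\beta(y,\eta)^2\eta_1^2
\ge2E\kappa_1(\kappa_2-\kappa_1)\frac{\eta_1^2}{|\eta|^2},\qquad
\beta\big|_{y=0,\ \eta_1=0}=\frac{\beta_p}{|\eta_2|}.
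\end{equation}
Here $\beta>0$ is smooth for $\eta\ne0$, and $|\eta|$ is the Riemannian length.

For interior points we need Melin's inequality.

\begin{prop}\label{melin:prop}(See \cite{Me}, \cite[Theorem 22.3.3]{Ho})
Let $P$ be a classical self-adjoint pseudo-differential operator of order $0$ on
a closed manifold, with a non-negative principal symbol. Suppose that at each
zero of this symbol the sum of the subprincipal symbol and of the positive trace
of its quadratic part is strictly positive. Then
$(Pw,w)\ge c\|w\|_{-1/2}^2-C\|w\|_{-1}^2$.
\end{prop}

We use only the fact that the positive trace of
$\alpha^2y_1^2+\beta^2\eta_1^2+cy_2^2$ equals $\alpha\beta$. For boundary points
we need the following lemma, proved by the method of \cite{Wi}, \cite{So}.

\begin{lem}\label{airy:lem}
Let $z(r)$, $r>0$, be the infimum of
\[
\int_0^\infty x|f(x)|^2dx+\int_\R\frac{\xi^2}{1+r\xi^2}|\hat f(\xi)|^2d\xi
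\]
over all normalized $f\in L^2(\R)$ supported in $[0,\infty)$. Then
$\liminf_{r\to0}z(r)\ge z_0$.
\end{lem}

\begin{proof}
Let $r_j\to0$, and let $f_j$ be admissible functions for which the above
expression stays bounded. Then for every $R>0$,
\[
\int_{x>R}|f_j|^2\le CR^{-1},\qquad
\int_{|\xi|>R}|\hat f_j|^2\le C(R^{-2}+r_j).
\]
The product of the cut-offs to $|x|<R$ and to $|\xi|<R$ is a compact operator, so
a subsequence converges in norm to some $f$. By Fatou's lemma $f\in H^1(\R)$,
whence $f(0)=0$, and the lower limit along the subsequence is at least
$\int_0^\infty(|f'|^2+x|f|^2)\ge z_0$.
\end{proof}

\begin{lem}\label{M:lem}
Under Condition \ref{int:cond}, for all $w\in L^2(\Sigma)$,
\begin{equation}\label{MI:eq}
\bigl((M-\Lambda)w,w\bigr)\ge c\|w\|_{-1/2}^2-C\|w\|_{-1}^2 .
\end{equation}
Under Condition \ref{bd:cond}, for every $\sigma'<\sigma$ and all $w\in L^2(S)$,
\begin{equation}\label{MB:eq}
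\bigl((M-\Lambda)w,w\bigr)\ge\sigma'\|w\|_{-1/3}^2-C_{\sigma'}\|w\|_{-1}^2 .
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{MI:eq} follows from Proposition \ref{melin:prop},
\eqref{potI:eq} and \eqref{kin:eq}, as the subprincipal symbol of $M$ vanishes.

Proof of \eqref{MB:eq}. For any bounded operators $P$, $X_j$ we have
\begin{equation}\label{ims:eq}
\sum_jX_jPX_j=\frac12\sum_j\bigl(X_j^2P+PX_j^2-[X_j,[X_j,P]]\bigr).
\end{equation}
Apply this to $M$ and to $(1-\Delta)^{-1/3}$, with a smooth quadratic partition
of unity. The double commutators have order at most $-2$. Besides,
$\|w\|^2_{-1/2}\le\delta\|w\|_{-1/3}^2+C_\delta\|w\|_{-1}^2$. So it suffices to
prove \eqref{MB:eq} with the error $C\|w\|_{-1/2}^2$, for $w$ supported near a
given point $p\in S$. If $p\notin Z$, then $m-\Lambda\ge c$ near $p$, and
G\aa rding's inequality applies.

Let $p\in Z$ and $\delta>0$, and let $|\eta|_0$ be the length of $\eta$ at $y=0$.
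Choose $K$ so that $|\eta|_0^2\le(1+\delta)(\eta_2^2+K\eta_1^2)$, and put
\[
\tau(\eta)=\frac{\beta_p^2\eta_1^2}{1+\eta_2^2+K\eta_1^2},\qquad
q[w]=\bigl((\alpha_py_1+\tau(D))w,w\bigr),\qquad D=-i\partial_y .
\]
Near $p$ we have $m-E\kappa_1^2\ge(1-2\delta)\tau$ by \eqref{kin:eq}. Also,
$E\kappa_1^2-\Lambda\ge(1-2\delta)\alpha_py_1$ for $y_1\ge0$, because
$\kappa_1\ge\kappa$ on $\partial S$. By the sharp G\aa rding inequality,
\[
\bigl((M-\Lambda)w,w\bigr)\ge(1-2\delta)q[w]-C\|w\|_{-1/2}^2 .
\]
Take the Fourier transform in $y_2$, denote $\varkappa=(1+\eta_2^2)^{1/2}$, and
substitute $y_1=(\beta_p^2/\alpha_p\varkappa^2)^{1/3}x$. For each $\eta_2$, the
form $q$ becomes the form of Lemma \ref{airy:lem} with $r=C\varkappa^{-2/3}$,
multiplied by $(\alpha_p\beta_p/\varkappa)^{2/3}$. Hence for large $R$ we have
the two bounds
\[
q[w]\ge(1-\delta)\sigma\int_{|\eta_2|>R}|\eta_2|^{-2/3}|\hat w|^2d\eta,\qquad
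q[w]\ge\int\tau|\hat w|^2d\eta .
\]
In a narrow cone around the $\eta_2$-axis,
$|\eta_2|^{-2/3}\ge(1-\delta)|\eta|_0^{-2/3}$. Outside this cone $\tau\ge c$ for
large $\eta$. Adding the two bounds with the weights $1-\delta$ and $\delta$, we
get
\[
q[w]\ge(1-\delta)^3\sigma\int(1+|\eta|_0^2)^{-1/3}|\hat w|^2d\eta-C\|w\|_{-1}^2.
\]
If the support of $w$ is small enough, then by G\aa rding's inequality the last
integral is at least $(1-\delta)\|w\|_{-1/3}^2-C\|w\|_{-1/2}^2$. Since $\delta$
is arbitrary, \eqref{MB:eq} follows.
\end{proof}

Denote $|v|_*^2=\|u\|^2+\|w\|_{-1}^2$. As
$\|u\|_{1/2}\le\|z\|_1+C\|w\|_{-1/2}$, the formula \eqref{square:eq} and Lemma
\ref{M:lem} show that in both cases
\begin{equation}\label{sub:eq}
\fa[v]\ge c\bigl(\|u\|_{1/2}^2+\|w\|_{-1/2}^2\bigr)-C|v|_*^2,\qquad v\in\CV .
\end{equation}

Now we eliminate $w$. By \eqref{A:eq}, $A(b)>E\kappa_1^2\ge\Lambda$ on $S$. With
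$Yu=A(\gamma(u),b)/(A(b)-\Lambda)$ we can write
\begin{equation}\label{elim:eq}
\fa[v]=\fq[u]+\int_S(A(b)-\Lambda)|w-Yu|^2,\qquad \fq[u]=\fa[(u,Yu)].
\end{equation}
The form $\fq$ is a \emph{first order form}, that is, the integral over $S$ of a
Hermitian form in $(u,\nabla u)$ with smooth coefficients. Its principal symbol
is
\[
\zeta\mapsto\min_{w\in\mathbb C}
\bigl(A(\sym(\zeta\otimes\xi)-wb)-\Lambda|w|^2\bigr).
\]
By \eqref{m:eq} it is non-negative, and it is positive definite whenever
$m(x,\xi)>\Lambda$. In particular, it is positive definite for $\xi$ conormal to
$\partial S$. Since $\|Yu\|_{-1}\le C\|u\|$, the bound \eqref{sub:eq} gives
\begin{equation}\label{qsub:eq}
\fq[u]\ge c\|u\|_{1/2}^2-C\|u\|^2,\qquad u\in H_0^1 .
\end{equation}
Therefore the min-max values $\theta_1\le\theta_2\le\dots$ of $\fq[u]/\|u\|^2$ on
$H^1_0$ tend to infinity. Let $N$ be the number of non-positive ones, and let
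$\theta=\theta_{N+1}/2>0$.

The form $\fq$ is not coercive in $H^1_0$, so one has to show that the values
$\theta_j$ are attained. We do this by the method of \cite{KN}.

\begin{lem}\label{reg:lem}
There are orthonormal fields $u_1,\dots,u_N\in H^1_0$, smooth up to $\partial S$,
such that $\fq[u_j,u]=\theta_j(u_j,u)$ for all $u\in H^1_0$. If $\Pi$ is the
orthogonal projection onto their span, then with some $K\ge0$,
\begin{equation}\label{gap:eq}
\fq[u]+K\|\Pi u\|^2\ge2\theta\|u\|^2,\qquad u\in H^1_0 .
\end{equation}
\end{lem}

\begin{proof}
For $\tau\in(0,1]$ the form $\fq_\tau=\fq+\tau\|\nabla u\|^2$ is strongly
elliptic. Its Dirichlet eigenfunctions are smooth, and its eigenvalues
$\theta_j(\tau)$ decrease to $\theta_j$ as $\tau\to0$. Let $u$ be a normalized
eigenfunction with a fixed index, and let $|u|_l$ be its norm in $H^l(S)$. We
claim that $|u|_l\le C_l$ uniformly in $\tau$. The lemma then follows by passing
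to the limit along a subsequence, since \eqref{gap:eq} holds for $\fq_\tau$ and
the span of its first $N$ eigenfunctions, with $K=\theta_{N+1}-\theta_1$.

Let $X$ be a real vector field tangent to $\partial S$, and let
$\CD=\nabla_X+\frac12\dv X$. This operator is skew-symmetric and preserves the
Dirichlet condition. If $\fp$ is a first order form, then so is
\[
\fp'[f,g]=\fp[\CD f,g]+\fp[f,\CD g],
\]
as one sees integrating by parts along $X$. Using this identity to move factors
$\CD$ from one argument to the other, we find that
\begin{equation}\label{move:eq}
|\fp[\CD^iu,\CD^ju]|\le C|u|_l^2,\qquad i+j\le2l-2 .
\end{equation}
Fix $l\ge1$, and let $d_j=(-1)^j\fq_\tau[\CD^{l+j}u,\CD^{l-j}u]$, $|j|\le l$. By
the eigenvalue equation, $|d_{\pm l}|\le C\|\CD^lu\|^2$. By \eqref{move:eq},
\[
|d_{j+1}-2d_j+d_{j-1}|=|\fq_\tau''[\CD^{l+j-1}u,\CD^{l-j-1}u]|\le C|u|_l^2,
\qquad|j|<l .
\]
Consequently
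\begin{equation}\label{d0:eq}
\fq[\CD^lu]\le d_0\le C|u|_l^2,
\end{equation}
and this is also true for $l=0$. By \eqref{qsub:eq},
$\|\CD^lu\|_{1/2}\le C|u|_l$. Since $\|\CD^lu\|_{-1}\le C|u|_{l-1}$,
interpolation gives, for any $\delta>0$,
\begin{equation}\label{tang:eq}
\|\CD^lu\|\le\delta|u|_l+C_\delta|u|_{l-1}.
\end{equation}
By polarization in $X$, the same bound holds for any product of $l$ operators of
this type, because commutators lower the order.

Take finitely many such fields $X_i$ that span the tangent space of $S$ at
interior points and that of $\partial S$ at boundary points. The form
$\fq[f]+\sum_i\|\CD_if\|^2$ is strongly elliptic up to the boundary. G\aa rding's
inequality for $f=\CD^{l-1}u$, together with \eqref{d0:eq} and \eqref{tang:eq},
yields
\[
|\CD^{l-1}u|_1\le C\delta|u|_l+C_\delta|u|_{l-1},
\]
and again this extends to products. Thus we control all derivatives of order $l$
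away from $\partial S$, and near $\partial S$ those with at most one normal
differentiation. The others are found successively from the eigenvalue equation,
in which the coefficient of the second normal derivative is invertible near
$\partial S$ uniformly in $\tau$. Hence
$|u|_l\le C\delta|u|_l+C_\delta|u|_{l-1}$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite:thm}]
By \eqref{elim:eq} and Lemma \ref{reg:lem}, the form $\fa$ is non-positive on the
span of the $N$ pairs $(u_j,Yu_j)$, and it is positive on all non-zero $v$ with
$\Pi u=0$. So the spectral projection has rank $N$.

An eigenfunction with the eigenvalue $\Lambda$ satisfies $w=Yu$ and
$\fq[u,\cdot\,]=0$. Then $\fq[u-\Pi u]=0$, so $u=\Pi u$ is smooth. For an
eigenvalue $\lambda<\Lambda$ we eliminate $w$ as in \eqref{elim:eq}, with
$\lambda$ in place of $\Lambda$. This gives a strongly elliptic Dirichlet problem
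for $u$, and smoothness follows.

Now the min-max principle and Lemma \ref{lift:lem}(2) give
$\lambda_\ep^{(n)}\le\lambda_0^{(n)}+C\ep^{1/2}$. Lemma \ref{red:lem} with
$\varphi=0$, applied on the span of the first $n$ eigenfunctions of the shell,
gives $\lambda_0^{(n)}\le\lambda_\ep^{(n)}+Ch^{1+2s}$, and
$h^{1+2s}\le\ep^{1/2}$.
\end{proof}

For the lower bounds we shall use the form
\[
\fr[v]=\fa[v]+K\|\Pi u\|^2-\theta\|u\|^2 .
\]
By \eqref{elim:eq} and \eqref{gap:eq},
$\fr[v]\ge\theta\|u\|^2+c\|w-Yu\|^2\ge c|v|_*^2$. Combining this with
\eqref{sub:eq} and \eqref{square:eq}, we obtain
\begin{equation}\label{r:eq}
\fr[v]\ge c\bigl(\|u\|_{1/2}^2+\|w\|_{-1/2}^2\bigr),\qquad
\fr[v]\ge\bigl((M-\Lambda)w,w\bigr)-C|v|_*^2 .
\end{equation}

\section{Upper bounds for the eigenvalues}\label{up:sect}

From now on $\op$ is the semiclassical Weyl quantization with the parameter $h$
in the coordinates $y$. We use its standard calculus, see \cite{Zw}. A bounded
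family $w$ is said to be \emph{localized} in a compact subset of the phase space
if $w=\op(\chi)w+O(h^\infty)$ in all Sobolev norms, for every
$\chi\in C_0^\infty$ equal to $1$ near this set. If the set does not meet
$\{\eta=0\}$, then $\|w\|_r\le C_rh^{-r}$ for all $r\in\R$. A symbol applied to
such a family needs to be defined only near the set.

Let $R>\max(k,k^{-1})$, and assume that $\varphi(r)=r^2$ for $r\le4R^2$. Denote
\[
P=M-\Lambda+Bh^{2s}\Phi,\qquad
\Gamma_p=\{y=0,\ \eta_1=0,\ R^{-1}\le|\eta_2|\le R\},\quad p\in Z.
\]
Under Condition \ref{int:cond} put, in the notation of \eqref{potI:eq} and
\eqref{kin:eq},
\[
\ell=\alpha(y)y_1+i\beta(y,\eta)\eta_1,\qquad L=\op(\ell).
\]

\begin{lem}\label{loc:lem}
Let Condition \ref{int:cond} hold, and let $w$ be localized in a small
neighbourhood of $\Gamma_p$. Then for any $\delta>0$,
\[
\bigl|(Pw,w)-\|Lw\|^2-\|Vw\|^2-h(F_p(hD_2)w,w)\bigr|
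\le\delta\bigl(\|Lw\|^2+\|Vw\|^2\bigr)+C_\delta h^2 .
\]
\end{lem}

\begin{proof}
Near $\Gamma_p$ the Weyl symbol of $P$ is $|\ell|^2+V^2+Bh|\eta|^4+O(h^2)$. The
symbol of $L^*L$ is $|\ell|^2+\frac h{2i}\{\bar\ell,\ell\}+O(h^2)$, and
$\frac1{2i}\{\bar\ell,\ell\}=-\alpha\beta$ for $y_1=\eta_1=0$. Thus
\[
(Pw,w)=\|Lw\|^2+\|Vw\|^2+h(\op(f)w,w)+O(h^2),
\]
where $f$ is real and $f=F_p(\eta_2)$ for $y=0$, $\eta_1=0$. By Taylor's formula,
$f=F_p(\eta_2)+\re(\bar f_1\ell)+f_2V$ with smooth $f_1$ and real $f_2$. The last
two terms contribute at most $Ch(\|Lw\|+\|Vw\|)+Ch^2$.
\end{proof}

\begin{lem}\label{up:lem}
The formulas \eqref{int:eq} and \eqref{bd:eq} hold, under the respective
conditions, with ``$\le$'' in place of ``$=$''.
\end{lem}

\begin{proof}
Let $w$ be supported inside $S$ and localized away from $\eta=0$, in the region
$|\eta|<2R$. Let $\psi$ be a cut-off supported inside $S$ such that
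\begin{equation}\label{psl:eq}
\|(1-\psi)Gw\|_r=O(h^\infty)\quad\text{for all }r.
\end{equation}
By Lemma \ref{lift:lem}(1) and \eqref{square:eq}, the displacement
$U=\CJ(\psi Gw,w)$ satisfies
\begin{equation}\label{trial:eq}
Q[U]-\Lambda\|U\|^2=(Pw,w)+O(h^2),\qquad\|U\|^2=\|w\|^2+O(h^2).
\end{equation}

Suppose first that Condition \ref{int:cond} holds. Take $p$ with
$\sigma_p=\sigma$, a sign $\pm$, and a finite linear combination $f$ of
eigenfunctions of $T_p$. Consider the function whose unitary semiclassical
Fourier transform in $y_2$ is
\[
\chi(\eta_2)\,g(y_1,\eta_2)\,h^{-1/8}\hat f\bigl(h^{-1/4}(\eta_2\mp k)\bigr),
\qquad
g=\Bigl(\frac{\alpha_p|\eta_2|}{\pi\beta_ph}\Bigr)^{1/4}
\exp\Bigl(-\frac{\alpha_p|\eta_2|y_1^2}{2\beta_ph}\Bigr),
\]
where $\chi\in C_0^\infty(\R\setminus\{0\})$ equals $1$ near $\pm k$. Multiply it
by a fixed cut-off equal to $1$ near $p$, and call the result $w$. It is
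localized at the point $y=0$, $\eta=(0,\pm k)$, and $\|w\|=\|f\|+O(h^\infty)$.
The bound \eqref{psl:eq} holds with a fixed $\psi$.

Up to $O(h^\infty)$, the function $w$ is annihilated by the operator with the
symbol $\alpha_py_1+i\beta_p\eta_1/|\eta_2|$. This symbol differs from $\ell$ by
a combination, with smooth coefficients, of quadratic monomials in
$y_1,y_2,\eta_1$. Each of these monomials, applied to $w$, gives $O(h)$.
Therefore $\|Lw\|=O(h)$. The $\eta_2$-derivatives of $g$ are bounded in
$L^2(dy_1)$, so $\|y_2w\|=h^{3/4}\|xf\|+O(h)$. Expanding $V$ and $F_p$, we deduce
from Lemma \ref{loc:lem} that
\[
(Pw,w)=ah\|f\|^2+h^{3/2}(T_pf,f)+o(h^{3/2}).
\]
Functions with different $p$ or different signs interact only by $O(h^\infty)$.

Thus the first $n$ eigenfunctions of $T$ produce $n$ displacements. Add to them
the $N$ displacements $\CJ\chi_\ep v$, where $v$ runs over orthonormal
eigenfunctions from Theorem \ref{finite:thm}. For $\delta>0$ consider the matrix
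of the form
\[
Q[U]-\bigl(\Lambda+ah+(\mu^{(n)}+\delta)h^{3/2}\bigr)\|U\|^2
\]
on these $N+n$ vectors. For small $h$ the first diagonal block is at most
$-\delta h^{3/2}/2$, by \eqref{trial:eq}. The second one is at most $-ah/2$, by
Lemma \ref{lift:lem}(2), as $\ep^{1/2}=h^{5/4}$. The off-diagonal entries are
$O(h^\infty)$. Indeed, they are integrals of $(\psi Gw,w)$ against uniformly
smooth fields, and $\|w\|_{-r}=O(h^r)$ for all $r$. Hence the matrix is negative
definite, and the min-max principle gives the required bound.

Suppose now that Condition \ref{bd:cond} holds. Take $p$ with $\sigma_p=\sigma$,
normalized functions $f\in C_0^\infty(0,\infty)$, $g\in C_0^\infty(\R)$, and put
\[
w=h^{-7/12}f(h^{-2/3}y_1)\,g(h^{-1/2}y_2)\,e^{iky_2/h}.
\]
This family is localized at $y=0$, $\eta=(0,k)$. Choose $\psi$ equal to $1$
within the distance $ch^{2/3}$ from $\supp w$, with
$|\nabla^j\psi|\le C_jh^{-2j/3}$. The derivatives of order $j$ of the kernel of
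$G$ are $O(\operatorname{dist}(x,x')^{-1-j})$. So in the integral for
$(1-\psi)Gw$ each integration by parts in $y_2$ gains the factor $h^{1/3}$, and
\eqref{psl:eq} holds. By \eqref{potB:eq} and \eqref{kin:eq},
\[
h^{-2/3}(Pw,w)\to\int_0^\infty\bigl(\alpha_px|f|^2+\beta_p^2k^{-2}|f'|^2\bigr)dx
+Bk^4,
\]
uniformly for $g$ in a finite-dimensional space. The infimum of the right-hand
side over $f$ is $F_p(k)=a$. It remains to let $g$ run over a space of dimension
$N+n$ and to use \eqref{trial:eq}.
\end{proof}

\section{Proofs of Theorems \ref{int:thm} and \ref{bd:thm}}\label{low:sect}

Let $U$ be a normalized vector in the span of the first $N+n$ eigenfunctions of
the shell, and let $v=(u,w)$ be the pair given by Lemma \ref{red:lem}. We can
choose $U$ so that $\Pi u=0$ and $w$ satisfies any $n-1$ prescribed homogeneous
linear conditions. By Lemma \ref{up:lem}, $\|U\|_Q\le C$. Therefore
$\|u\|_1\le C$, $\|v\|^2=1+O(\ep)$, and
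\begin{equation}\label{start:eq}
\lambda_\ep^{(N+n)}-\Lambda\ge
\fr[v]+Bh^{2s}(\Phi w,w)+\theta\|u\|^2-Ch^{1+2s}.
\end{equation}
Both proofs consist in estimating the right-hand side.

\begin{proof}[Proof of Theorem \ref{int:thm}]
The number $R$ will be fixed in Step 2. Let $\Gamma=\bigcup_p\Gamma_p$. We call
the points $y=0$, $\eta=(0,\pm k)$ with $\sigma_p=\sigma$ the \emph{wells}. They
correspond to the summands of $T$.

\emph{Step 1: localization.} For a small $\delta>0$ choose real smooth functions
$\chi_0,\dots,\chi_J$ on $T^*\Sigma$ such that $\sum\chi_j^2=1$ and $\chi_0$
vanishes near $\Gamma$. Each $\chi_j$, $j\ge1$, is to be supported in a small
neighbourhood of some $\Gamma_p$, and either in the ball of radius $\delta$
around a well (one function for each well), or in the set where
$F_p(\eta_2)>a$. Let $\psi_0$ be a cut-off supported in disjoint charts around
the points of $Z$ and equal to $1$ near the projections of these supports. Define
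\[
X_0=I-\psi_0\op(1-\chi_0)\psi_0,\qquad X_j=\psi_0\op(\chi_j)\psi_0,\quad j\ge1,
\]
and $w_j=X_jw$. These operators are self-adjoint, and $\sum X_j^2=I+O(h^2)$. Away
from the zero section $P$ is a semiclassical pseudo-differential operator, so the
double commutators in \eqref{ims:eq} are $O(h^2)$. Hence
\begin{equation}\label{imsP:eq}
\|w\|^2=\sum_{j\ge0}\|w_j\|^2+O(h^2),\qquad
(Pw,w)=\sum_{j\ge0}(Pw_j,w_j)+O(h^2).
\end{equation}

Let $w'=w-w_0$, and let $\psi$ be a cut-off supported inside $S$ and equal to $1$
near $\supp\psi_0$. Put $v_0=(u-\psi Gw',w_0)\in\CV$. Since
$\|w'\|_{-r}=O(h^r)$, on replacing $v$ by $v_0$ we change $z=u-Gw$ in $H^1$, and
also $\Pi u$, by $O(h^\infty)$. The quantity $\|u\|^2$ changes by at most
\[
2\|u\|_1\|\psi Gw'\|_{-1}+\|\psi Gw'\|^2\le Ch^2 .
\]
So \eqref{square:eq} and \eqref{imsP:eq} give
\begin{equation}\label{split:eq}
\fr[v]+Bh(\Phi w,w)=\fr[v_0]+Bh(\Phi w_0,w_0)+\sum_{j\ge1}(Pw_j,w_j)+O(h^2).
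\end{equation}

\emph{Step 2: away from the wells.} By \eqref{MI:eq}, the bounded operator
$M'=M-\Lambda+C(1-\Delta)^{-1}$ is non-negative, so that
$\|M'w_0\|^2\le C(M'w_0,w_0)$. It follows from \eqref{r:eq} that
\[
\fr[v_0]\ge c_0\bigl(\|w_0\|_{-1/2}^2+\|M'w_0\|^2\bigr),
\]
where $c_0$ does not depend on $R$ or $\delta$. Take smooth functions
$0\le\zeta_0,\zeta_1\le1$ such that $\zeta_0=1$ on $[0,R^{-2}]$, $\zeta_0=0$ on
$[4R^{-2},\infty)$, and $\zeta_1\in C_0^\infty(0,\infty)$ equals $1$ on
$[R^{-2},R^2]$. For small $h$ we have
$(1-\Delta)^{-1/2}\ge\frac13Rh\,\zeta_0(-h^2\Delta)$. Thus for any fixed $R_1$
and small $h$,
\[
\fr[v_0]+Bh(\Phi w_0,w_0)\ge h(P_0w_0,w_0),
\]
where $P_0=\frac13c_0R\,\zeta_0(-h^2\Delta)+B\Phi+R_1M'\zeta_1(-h^2\Delta)M'$.
This is a semiclassical operator with the principal symbol
\[
\tfrac13c_0R\,\zeta_0(|\xi|^2)+B\varphi(|\xi|^2)
+R_1\zeta_1(|\xi|^2)(m-\Lambda)^2 .
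\]
Fix $R$ so large that $c_0R/3\ge2a$ and $BR^4\ge2a$. On the compact set
$\supp\chi_0\cap\{R^{-1}\le|\xi|\le R\}$ we have $m>\Lambda$. So for large $R_1$
the symbol is at least $2a$ on the whole of $\supp\chi_0$. By the sharp G\aa rding
inequality for $X_0(P_0-2a)X_0$,
\begin{equation}\label{out:eq}
\fr[v_0]+Bh(\Phi w_0,w_0)\ge2ah\|w_0\|^2-C_\delta h^2 .
\end{equation}
If $j\ge1$ and $F_p>a$ on $\supp\chi_j$, then Lemma \ref{loc:lem} gives
\begin{equation}\label{mid:eq}
(Pw_j,w_j)\ge(a+c_\delta)h\|w_j\|^2-C_\delta h^2 .
\end{equation}

\emph{Step 3: the wells.} Let $\chi_j$ correspond to a well, and write $f=w_j$.
In this step the constants without a subscript do not depend on $\delta$. By
Lemma \ref{loc:lem} and Taylor's formula for $V$ and $F_p$,
\begin{equation}\label{well:eq}
(Pf,f)-ah\|f\|^2\ge\tfrac12\|Lf\|^2+(1-C\delta)(Wf,f)-C_\delta h^2,
\end{equation}
where $W=c_py_2^2+10Bk^2h(hD_2\mp k)^2$. As an operator in the variable $y_2$,
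$W$ is unitarily equivalent to $h^{3/2}T_p$.

Let $L_0=\alpha_py_1+i\beta_pk^{-1}hD_1$, and let $\Pi_0$ be the orthogonal
projection onto its kernel. It acts in the variable $y_1$ as the projection onto
a Gaussian, and
\[
\|L_0f\|^2\ge ch\|(I-\Pi_0)f\|^2,\qquad
\|y_1f\|^2+\|hD_1f\|^2\le C\bigl(\|L_0f\|^2+h\|f\|^2\bigr).
\]
Near $\supp\chi_j$ the functions $\alpha$ and $\beta$ differ from $\alpha_p$ and
$\beta_p/k$ by $O(\delta)$, so
\[
\|(L-L_0)f\|\le C\delta\bigl(\|y_1f\|+\|hD_1f\|\bigr)+C_\delta h .
\]
For small $\delta$ these three bounds imply that
\begin{equation}\label{proj:eq}
\|(I-\Pi_0)f\|^2\le Ch^{-1}\|Lf\|^2+C\delta^2\|f\|^2+C_\delta h .
\end{equation}

Now we specify the linear conditions on $w$. For each well we require $w_j$ to be
orthogonal to the products of the above Gaussian with those eigenfunctions of $W$
whose eigenvalues are strictly less than $h^{3/2}\mu^{(n)}$. By the definition of
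$T$, there are at most $n-1$ conditions in total. Since $\Pi_0$ commutes with
$W\ge0$, they ensure that
\[
(Wf,f)\ge h^{3/2}\mu^{(n)}\|\Pi_0f\|^2 .
\]
Substitute this and \eqref{proj:eq} in \eqref{well:eq}. The resulting term
$-Ch^{1/2}\|Lf\|^2$ is absorbed by $\frac12\|Lf\|^2$, and we get
\begin{equation}\label{in:eq}
(Pw_j,w_j)\ge\Theta\|w_j\|^2-C_\delta h^2,\qquad
\Theta=ah+(1-C\delta)\mu^{(n)}h^{3/2}.
\end{equation}

For small $h$ the number $\Theta$ is less than $\theta$, $2ah$ and
$(a+c_\delta)h$. Collecting \eqref{start:eq}--\eqref{mid:eq} and \eqref{in:eq},
we arrive at
\[
\lambda_\ep^{(N+n)}-\Lambda\ge\Theta\bigl(\|u\|^2+\|w\|^2\bigr)-C_\delta h^2
\ge\Theta-C_\delta h^2 .
\]
As $h=\ep^{2/5}$ and $\delta$ is arbitrary, this bound and Lemma \ref{up:lem}
give \eqref{int:eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bd:thm}]
In view of Lemma \ref{up:lem}, it is enough to estimate $\lambda_\ep^{(N+1)}$
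from below. By \eqref{start:eq} with $n=1$ and the upper bound,
$\fr[v]\le Ch^{2/3}$. In particular, $\|u\|\to0$ and $\|w\|\to1$.

Let $\mathcal H$ be the completion of $\CV$ in the norm $\fr^{1/2}$. The vectors
$f_\ep=h^{-1/3}v$ are bounded in $\mathcal H$, so every sequence $\ep\to0$ has a
subsequence along which $f_\ep$ converges weakly to some $f$. The seminorm
$|\cdot|_*$ is compact on $\mathcal H$ by \eqref{r:eq}, whence
$|f_\ep-f|_*\to0$.

Fix $\sigma'\in(0,\sigma)$ and consider the non-negative forms
\[
\fs_\ep[v]=\bigl(\min\{\sigma'(1-\Delta)^{-1/3},Rh^{2/3}\}\,w,w\bigr).
\]
By \eqref{MB:eq} and \eqref{r:eq}, $\fs_\ep\le\fr+C|\cdot|_*^2\le C\fr$, and
these bounds extend to $\mathcal H$. The forms $\fs_\ep$ tend to zero on each
element of $\CV$, and hence $\fs_\ep[f]\to0$. Therefore along the subsequence
\[
\fr[f_\ep]=\fr[f]+\fr[f_\ep-f]+o(1)\ge\fs_\ep[f_\ep-f]+o(1)
=\fs_\ep[f_\ep]+o(1).
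\]
Since the initial sequence was arbitrary, $\fr[v]\ge\fs_\ep[v]-o(h^{2/3})$. Now
\eqref{start:eq} and the spectral theorem for $\Delta$ give
\[
h^{-2/3}\bigl(\lambda_\ep^{(N+1)}-\Lambda\bigr)\ge
\inf_{\xi\ge0}\Bigl(\min\{\sigma'(h^2+\xi^2)^{-1/3},R\}+B\varphi(\xi^2)\Bigr)
-o(1).
\]
If $R$ is large, then as $h\to0$ the infimum tends to
$\min_{\xi>0}(\sigma'\xi^{-2/3}+B\xi^4)$. This minimum tends to $a$ as
$\sigma'\to\sigma$. Since $h^{2/3}=\ep^{2/7}$, the formula \eqref{bd:eq} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.~G.~Aslanyan, V.~N.~Tulovskii, \emph{Asymptotic distribution of
the eigenfrequencies of elastic shells}, Dokl. Akad. Nauk SSSR \textbf{208}
(1973), 801--804.

\bibitem{BL} L.~Beir\~ao da Veiga, C.~Lovadina, \emph{Asymptotics of shell
eigenvalue problems}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 707--710.

\bibitem{CDFY1} M.~Chaussade-Beaudouin, M.~Dauge, E.~Faou, Z.~Yosibash,
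\emph{Free vibrations of axisymmetric shells: parabolic and elliptic cases},
Asymptot. Anal. \textbf{104} (2017), 1--47.

\bibitem{CDFY2} M.~Chaussade-Beaudouin, M.~Dauge, E.~Faou, Z.~Yosibash,
\emph{High frequency oscillations of first eigenmodes in axisymmetric shells as
the thickness tends to zero}, arXiv:1603.01459.

\bibitem{CL} P.~G.~Ciarlet, V.~Lods, \emph{Asymptotic analysis of linearly
elastic shells. I. Justification of membrane shell equations}, Arch. Rational
Mech. Anal. \textbf{136} (1996), 119--161.

\bibitem{GLT} A.~L.~Goldenveizer, V.~B.~Lidskii, P.~E.~Tovstik, \emph{Free
Vibrations of Thin Elastic Shells}, Nauka, Moscow, 1979 (in Russian).

\bibitem{Gr} G.~Griso, \emph{Decompositions of displacements of thin structures},
J. Math. Pures Appl. \textbf{89} (2008), 199--223.

\bibitem{HKRV} B.~Helffer, Yu.~Kordyukov, N.~Raymond, S.~V\~u Ng\d{o}c,
\emph{Magnetic wells in dimension three}, Anal. PDE \textbf{9} (2016),
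1575--1608.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, Berlin, 1985.

\bibitem{KN} J.~J.~Kohn, L.~Nirenberg, \emph{Non-coercive boundary value
problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{Me} A.~Melin, \emph{Lower bounds for pseudo-differential operators},
Ark. Mat. \textbf{9} (1971), 117--140.

\bibitem{SS} J.~Sanchez-Hubert, E.~Sanchez-Palencia, \emph{Coques \'elastiques
minces. Propri\'et\'es asymptotiques}, Masson, Paris, 1997.

\bibitem{So} A.~V.~Sobolev, \emph{Extreme eigenvalues of an integral operator},
arXiv preprint, 2016.

\bibitem{To} P.~E.~Tovstik, \emph{On the localized vibration modes of thin
elastic shells}, Technische Mechanik \textbf{24} (2004), 297--310.

\bibitem{Va} D.~G.~Vassiliev, \emph{Two-term asymptotics of the spectrum of
natural frequencies of a thin elastic shell}, Dokl. Akad. Nauk SSSR \textbf{310}
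(1990), 777--780.

\bibitem{Wi} H.~Widom, \emph{Extreme eigenvalues of translation kernels}, Trans.
Amer. Math. Soc. \textbf{100} (1961), 252--262.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc.,
Providence, RI, 2012.

\end{thebibliography}

\end{document}
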